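\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\dfc}{\operatorname{def}}

\begin{document}
\title{A sharp threshold for spanning triangulations in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bollob\'as and Frieze showed in 1991 that the random graph $G(n,p)$ acquires a spanning maximal planar subgraph near $p=n^{-1/3}$. We prove that there is a sharp threshold at $p=(c_*/n)^{1/3}$, where $c_*\approx 0.3056$ is given by an explicit equation. The constant is strictly larger than the first moment prediction $27e/256\approx 0.2867$.
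\end{abstract}

\maketitle

\section{Introduction}

A \emph{triangulation} is a planar graph with $v\geq 3$ vertices and $3v-6$ edges. Bollob\'as and Frieze \cite{BF} proved that the threshold for $G(n,p)$ to contain a spanning triangulation lies between $(\frac{e}{\gamma n})^{1/3}$ and $100(\frac{\log n}{n})^{1/3}$, where $\gamma=4^4/3^3$. Their lower bound is the point at which the expected number of spanning triangulations becomes large. The problem of finding the exact threshold is recalled in \cite{FST}.

A general theorem of Riordan \cite{Rio} removes the logarithm, and Vakhrushev and Zhukovskii \cite{VZ} recently found the order of the threshold for spanning triangulations of a polygon of any length. The cube of a path is a triangulation, so Zhukovskii's sharp threshold for the cube of a Hamilton cycle \cite{Zhu} gives the upper bound $(1+o(1))(e/n)^{1/3}$. Writing $p=(c/n)^{1/3}$, these results place the transition between $c=e/\gamma\approx0.2867$ and $c=e$.

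For random $2$-complexes, in which the triangles are independent, Luria and Tessler \cite{LT} proved that a spanning sphere appears exactly where the first moment predicts. One might expect the same for graphs. We show that this is false, and we determine the correct constant.

\begin{dfn}\label{dfn:const}
For $0<\theta<1/4$ put
\[
t=\gamma\theta(1-\theta)^3,\quad b=1-t,\quad \mu=-\log b,\quad a=t-b\mu,\quad
\kappa=a+\frac{\mu t(1-2\theta)}{2\theta},\quad A=\frac{(1-2\theta)^2}{\gamma(1-\theta)^6}.
\]
From now on $\theta$ is the unique solution in $(0.066,0.0661)$ of
\begin{equation}\label{eq:theta}
\kappa(1-\log\kappa)=a,
\end{equation}
and $c_*=\kappa A\approx 0.3056$.
\end{dfn}

\begin{theorem}\label{thm:main}
Fix $\varepsilon>0$.
\begin{enumerate}
\item\label{it:low} If $p<(1-\varepsilon)(c_*/n)^{1/3}$, then $G(n,p)$ contains a spanning triangulation with probability $e^{-\Omega(n)}$.
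\item\label{it:up} If $p>(1+\varepsilon)(c_*/n)^{1/3}$, then $G(n,p)$ contains a spanning triangulation with probability $1-o(1)$.
\end{enumerate}
\end{theorem}

Thus for $e/\gamma<c<c_*$ the expected number of spanning triangulations is exponentially large, while the probability of finding even one is exponentially small.

\subsection{The plan of the paper and the proof}
\subsubsection{The main ideas}
Our starting point is the method of \cite{LT}. The second moment is written as a sum over the common part of two triangulations. By Euler's formula a common part with a long boundary is very unlikely, and Tutte's enumeration gives the exact exponential rate for the remaining ones.

In a graph this method fails at one place. A vertex of degree three can be moved to another face with probability bounded away from zero, and the same is true of larger pieces cut off by a triangle. Triangulations therefore come in exponentially large clusters, which the first moment overcounts. Separating triangles also obstruct the second moment in the work of Luria and Peled \cite{LP}, who could exclude the harmful ones at the price of a constant factor. Here they change the threshold.

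We split a triangulation into a \emph{core}, made of large $4$-connected pieces, and small \emph{bushes} inside the faces of the core. The argument of \cite{LT} applies to cores, with Tutte's constant $27/4$ for $4$-connected triangulations in place of $\gamma$. We do not count the ways to add bushes. We compute the probability that at least one way exists.

This probability is exponentially small, and we find its rate in a model where the possible bushes form Poisson trees. The upper bound is an interpolation in the spirit of Franz and Leone \cite{FL} and Bayati, Gamarnik and Tetali \cite{BGT}. It gives Item \ref{it:low} directly. For the lower bound we describe a cluster by its frozen part, as in the work of Ding, Sly and Sun \cite{DSS}, and recover this part by a peeling process like that of Karp and Sipser \cite{KS}.

The second moment is then controlled only up to a factor $e^{o(n)}$, and it yields a triangulation with small defects. We repair them by the fragmentation method of Kahn, Narayanan and Park \cite{KNP}, in the planted form of Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}. For this purpose the core is made to pass through prescribed triangles, an idea adapted from the ``diamonds'' of \cite{Zhu}.

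\subsubsection{The structure of the proof}
Section \ref{sec:tri} collects facts about triangulations. Section \ref{sec:trees} solves the Poisson model. Section \ref{sec:proof} proves Item \ref{it:low}, and then Item \ref{it:up} in five steps. A coupling lemma and the numerical inequalities are proved in the appendix.

We write $(n)_k=n!/(n-k)!$, and ``whp'' for ``with probability $1-o(1)$''. A quantity is \emph{negligible} if it is $e^{-\omega(n)}$. We put $n_0=n/\sqrt{\log n}$, so that $n_0=o(n)$ and $n^{-\Omega(n_0)}$ is negligible.

\section{Triangulations}\label{sec:tri}

A \emph{bush} is a plane triangulation whose outer face, the \emph{root}, is an ordered triangle. The bare triangle is allowed. A bush with $k$ inner vertices has $2k+1$ inner faces, and $3k$ edges outside the root, which we call its \emph{new} edges. We fix an order on each inner face, so that it can serve as a root.

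A \emph{block} is a bush with $k\geq1$ in which every $3$-cycle bounds a face. As a graph it is $K_4$ or it is $4$-connected. Every bush with $k\geq 1$ is obtained in a unique way by inserting bushes in the inner faces of a block. Thus a bush is a tree of blocks, and we may speak of parents, descendants and leaves. A subgraph of a bush that is isomorphic to a block is one of the blocks of this tree.

Let $g(y)$ be the generating function of bushes by inner vertices. Let $s_k$ be the number of blocks with $k$ inner vertices, and put
\[
\sigma(u)=\sum_{k\geq1}s_ku^k,\qquad \phi(u)=\sum_{k\geq 1}(2k+1)s_ku^k .
\]

\begin{theorem}[Tutte \cite{Tutte}]
For $0\leq\vartheta\leq 1/4$ we have $g(\vartheta(1-\vartheta)^3)=(1-2\vartheta)/(1-\vartheta)^3$. For $k\geq 3$ we have $s_k=\Theta(k^{-5/2}(27/4)^k)$.
\end{theorem}

The block decomposition says that $g=1+g\,\sigma(yg^2)$. Hence at $u=u(\vartheta):=\vartheta(1-2\vartheta)^2/(1-\vartheta)^3$,
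\begin{equation}\label{eq:param}
1-\sigma(u)=\frac{(1-\vartheta)^3}{1-2\vartheta},\qquad u\sigma'(u)=\vartheta(1-\sigma(u)),\qquad 1-\phi(u)=(1-\vartheta)^3 .
\end{equation}
In particular $u(1/4)=4/27$, $\sigma(4/27)=5/32$ and $\phi(4/27)=37/64$. We add to Definition \ref{dfn:const} the constants
\[
Q=At=u(\theta),\qquad z=\frac{32}{27}(1-\sigma(Q))=\frac{g(1/\gamma)}{g(t/\gamma)}\geq 1,\qquad x=\frac{\mu t}{4\theta\kappa}\approx 0.54 .
\]
The core will have about $xn$ vertices. Direct substitution gives
\begin{equation}\label{eq:ident}
Az^2=\frac4{27},\qquad z=1+z\sigma(Az^2)-\sigma(Q),\qquad x(2-4\theta)+\frac a\kappa=1 .
\end{equation}

Grow a random bush as follows. Starting from the root, each face independently receives any given block with $k$ inner vertices with probability $(4/27)^k$, and stays empty with probability $27/32$. Let $\tau=\gamma\vartheta(1-\vartheta)^3$, and mark each inner vertex independently with probability $1-\tau$. To \emph{prune} the bush, delete every block such that neither it nor its descendants have a marked inner vertex. An inner vertex of a block is \emph{loose} if no other inner vertex of that block or its descendants is marked. The faces counted below are the root and the inner faces of all blocks, before pruning.

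\begin{lem}\label{lem:prune}
\begin{enumerate}
\item Given the pruned bush, the deleted parts are independent, and are grown by the same rule with $u(\vartheta)$ in place of $4/27$.
\item If $\tau=t$, each possible pruned bush with $i$ marked and $j$ unmarked inner vertices has probability $z^{-1}(Ab)^i(At)^j$.
\item The expected number of faces that hold no surviving block is $2g(\tau/\gamma)$.
\item The expected numbers of inner, loose and deleted vertices are $1/2$, $2\vartheta/\tau$ and $2\vartheta$. The loose vertices that survive are those which are the only mark in a leaf of the pruned bush.
\end{enumerate}
\end{lem}

\begin{proof}
A given bush with $k$ inner vertices has probability $\frac{27}{32}\gamma^{-k}$. So a face is empty after pruning with probability $\pi=\frac{27}{32}g(\tau/\gamma)$, and $\frac4{27}\tau\pi^2=u(\vartheta)$. This gives (a). It gives (b) because $\pi=1/z$ when $\tau=t$. The expected number of faces is $1/(1-\phi(4/27))=64/27$, which gives (c). The expected number of loose vertices is
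\[
\frac{64}{27}\sum_k ks_k\Big(\frac4{27}\Big)^k\tau^{k-1}\pi^{2k+1}=\frac{2\vartheta}{\tau}
\]
by \eqref{eq:param}. For $\tau=1$ all inner vertices are loose. A vertex is deleted exactly when it is loose and unmarked.
\end{proof}

The next lemma is our form of the boundary penalty of \cite{LT}. Fix constants $c,L$, let $p=(c/n)^{1/3}$, and let $H$ be a graph on $[n]$ of maximum degree at most $\Delta\geq2$. Two vertices are \emph{close} if their distance in $H$ is at most $L+3$. Consider blocks on vertices from $[n]$, with at most $L$ inner vertices. The \emph{weight} of a block is $p^j$, where $j$ is the number of its new edges outside $H$. With respect to $H$, a block is
\begin{itemize}
\item \emph{full} if all its new edges are in $H$;
\item \emph{generic} if no inner vertex is close to another vertex of the block;
\item \emph{costly} otherwise.
\end{itemize}

\begin{lem}\label{lem:weight}
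There is a constant $C=C(c,L)$ for which the following hold.
\begin{enumerate}
\item The blocks with a given root have total weight at most $\Delta^C$. The costly ones have total weight at most $\Delta^Cn^{-1/3}$.
\item The costly blocks that are rooted at a triangle of $H$, and have a given edge of $H$ as a new edge, have total weight at most $\Delta^Cn^{-1/3}$.
\item A block that has a full child is not generic.
\end{enumerate}
\end{lem}

\begin{proof}
Fix the shape of the block, with $k$ inner vertices, and the set $F$ of new edges that lie in $H$. If $F=\emptyset$, the total weight is at most $n^kp^{3k}=c^k$. In this case a non-generic block has only $n^{k-1}\Delta^{O(1)}$ placements.

Suppose $F\neq\emptyset$, and consider the spanning subgraph formed by $F$ and the root triangle. Let it have $i$ components besides that of the root. There are at most $n^i\Delta^{O(1)}$ placements. If the component of the root has $k_0$ inner vertices, it has at most $3k_0$ edges of $F$. Equality makes it a triangulation, so it is then the root or the whole block. Any other component with $k'$ vertices has at most $3k'-3$ edges, and at most $3k'-5$ if $k'\geq2$. Hence $3k-|F|\geq 3i+1$ unless the block is full, in which case $i=0$. This proves (a).

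In (b), if the given edge is in the component of the root, there are $\Delta^{O(1)}$ choices for the root. Otherwise there are $O(n\Delta^2)$ choices, but the component of the given edge has a factor $n$ fewer placements.

For (c), the root vertices of a full block are close to each other, and one of them is an inner vertex of the parent.
\end{proof}

\section{Random trees of blocks}\label{sec:trees}

Take a finite set of \emph{labels}, each with a \emph{mass}. A \emph{random tree} is grown in a root face as follows. For every block and every assignment of labels to its inner vertices, repetitions allowed, put a Poisson number of copies in the face. The mean is the product of the masses of the assigned labels. Repeat independently in each inner face of each copy. Blocks in the same face are thought of as alternatives.

The inner vertices of the copies are called \emph{slots}. A \emph{selection} is a finite set of copies that is closed under taking parents and has at most one copy in each face. It is \emph{perfect} if it uses every label exactly once.

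\subsection{An upper bound}

\begin{prop}\label{prop:upper}
A random tree with $n$ labels of mass $\lambda$ has a perfect selection with probability at most $z\,n!\,W^{-n}e^{aW}$, where $W=A/\lambda$.
\end{prop}

\begin{proof}
Keep only the blocks which, together with their ancestors, have at most $n$ slots. Selections then have bounded size, and all expectations below are finite and smooth in the masses.

Consider a tree with $r$ ordinary labels of mass $\lambda$, a label $*$ of mass $q$, and a label $\dagger$ of mass $w$. A \emph{solution} is a selection that uses each ordinary label exactly once, and $*,\dagger$ any number of times. Its \emph{trace} is its set of $\dagger$-slots. Let $F_r(q,w)$ be the expected number of distinct traces. We have to bound $F_n(0,0)$. We claim that
\begin{equation}\label{eq:HJ}
F_{r+1}\leq aF_r+\lambda\,(b\,\partial_w+t\,\partial_q)F_r .
\end{equation}

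Add a label $\circ$ of mass $d>\lambda$ that solutions may not use. This does not change $F_r$. For a set $U$ of $\dagger$-slots, let $X_U$ indicate that $U$ is a trace. Let $m_U$ count the $\circ$-slots $s$ for which some selection uses each ordinary label once, has $U$ as its set of $\dagger$-slots, and has $s$ as its only $\circ$-slot. We may transfer mass from $\circ$ to another label by relabelling the $\circ$-slots independently. This gives
\[
\partial_wF_r=\E\sum_U\frac{m_U}d,\qquad
\partial_qF_r=\E\sum_U(1-X_U)\frac{m_U}d,\qquad
F_{r+1}=\E\sum_U\big(1-e^{-\lambda_dm_U/d}\big),
\]
where $\lambda_d=-d\log(1-\lambda/d)$. The tangent to $1-e^{-y}$ at $y=\mu$ is $a+by$, and the tangent at $0$ is $y=by+ty$. Hence $1-e^{-y}\leq aX_U+by+t(1-X_U)y$. This proves \eqref{eq:HJ} with $\lambda_d$ in place of $\lambda$, and we let $d\to\infty$.

By \eqref{eq:HJ}, the function
\[
s\mapsto e^{-as}\sum_{r=0}^n\frac{s^r}{r!}F_r\big(t\lambda(W-s),\,b\lambda(W-s)\big)
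\]
is nonincreasing on $[0,W]$. Comparing the two ends gives $F_n(0,0)\leq n!\,W^{-n}e^{aW}F_0(At,Ab)$.

When $r=0$, a trace corresponds to the least selection containing it. These are the selections with a $\dagger$-slot in every leaf. The expected number of those of depth at most $j$ is at most $z_j$, where $z_0=1$ and $z_{j+1}=1+z_j\sigma(Az_j^2)-\sigma(Q)$. By \eqref{eq:ident} and induction, $z_j\leq z$.
\end{proof}

\subsection{A lower bound}
Let
\[
I_*=x\log\frac{27c_*}{4}-x-(1-x)\log(1-x).
\]
For $v=xn+o(n)$ this means that $(n)_v\big(\frac{27c_*}{4n}\big)^v=e^{I_*n+o(n)}$.

\begin{prop}\label{prop:lower}
Let $c>c_*$ and $\delta_0>0$. There is a constant $K$ with the following property. Grow independent random trees in $N=2xn+o(n)$ root faces, with $M=(1-x)n+o(n)$ labels of mass $c/n$. For large $n$, with probability at least $e^{-(I_*+\delta_0)n}$, the forest has a perfect selection with at most $K$ slots in each tree.
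\end{prop}

Until the end of the proof the labels have mass $c_*/n=A/W$, where $W=n/\kappa$. By Lemma \ref{lem:num}, the total mass is below $4/27$, so the trees have finite expected size. We denote the forest by $\cT$.

Take a selection $\cF$ with distinct labels, and declare some of its slots to be \emph{anchors}, at least one in each leaf. A label is \emph{free} if $\cF$ does not use it. It is \emph{soft} if it is free or if it labels the only anchor of a leaf, and \emph{hard} otherwise. The faces left empty by $\cF$ are \emph{live}. Recursively, a block is live if it lies in a live face and all its labels are soft, and the inner faces of a live block are live.

\begin{dfn}
The selection $\cF$ with its anchors is a \emph{pattern} if the following hold.
\begin{enumerate}[label=(P\arabic*)]
\item Live blocks carry only free labels, and every free label occurs in at least two live slots.
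\item A hard label is the label of an anchor if and only if no block in a live face carries it in one slot and soft labels in all the others.
\end{enumerate}
\end{dfn}

A pattern is determined by its anchors. We define a probability measure $\nu$ on pairs consisting of a forest and a pattern.
\begin{enumerate}[label=(\roman*)]
\item In each root face place an independent pruned bush, with $\tau=t$. This is $\cF$, and the marks are the anchors. In each empty face grow an unlabelled random tree of total mass $Q$. These are the \emph{live trees}.
\item Label the slots of $\cF$ by a uniform injection. Label the live slots with the remaining labels, uniformly subject to (P1).
\item Add all other blocks according to the original Poisson processes, conditioned on there being no further live blocks and on (P2).
\end{enumerate}

Let $n_F,n_L,n_A,n_f,R$ count the slots of $\cF$, the live slots, the soft anchors, the free labels and the live faces. By Lemma \ref{lem:prune}(a), a live tree has the same expected numbers of slots and faces as a deleted part. So Lemma \ref{lem:prune}, the law of large numbers and \eqref{eq:ident} show that whp, up to $o(n)$,
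\begin{equation}\label{eq:counts}
n_L=4x\theta n=\mu tW,\quad n_F=xn-n_L,\quad n_A=\mu bW,\quad n_f=aW,\quad R=4x\,g(t/\gamma)\,n .
\end{equation}
In particular (ii) is possible whp, and we ignore the other case. There are $tW+o(n)$ soft labels, of total mass $Q+o(1)$. For each hard label, the number of blocks described in (P2) is, before conditioning, Poisson with mean
\begin{equation}\label{eq:mu}
R\,\frac{c_*}{n}\,\sigma'(Q)+o(1)=\frac{4xc_*\theta}{Q}+o(1)=\mu+o(1).
\end{equation}

\begin{lem}\label{lem:density}
Let $\mathcal E$ be an event with $\nu(\mathcal E)\geq1/2$ on which \eqref{eq:counts} holds. The expected number of patterns $\Pi$ in the random forest $\cT$ with $(\cT,\Pi)\in\mathcal E$ is at least $e^{-I_*n-o(n)}$.
\end{lem}

\begin{proof}
Fix the outcome of (i) and (ii). Let $n'$ and $n''$ count the hard anchors and the other hard slots of $\cF$. Let $\Sigma$ be the number of labellings of the live slots allowed in (ii). Under $\nu$ the outcome has probability
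\[
\frac{z^{-N}A^{n_F}b^{n_A+n'}t^{n''}\cdot Q^{n_L}e^{-R\sigma(Q)}}{(M)_{n_F}\,\Sigma}.
\]
The conditions in (iii) concern disjoint parts of the Poisson processes. So the expected number of patterns of this form in $\cT$ is
\[
(A/W)^{n_F+n_L}\,e^{-R\sigma(Q)}\,b^{n'}t^{n''}e^{o(n)} .
\]
Both expressions omit the same symmetry factor for equal copies in a face. In both settings the rest of the forest is distributed as in (iii).

The ratio $n_L/n_f$ tends to $\mu t/a$, the mean of a Poisson variable with parameter $\mu$ conditioned to be at least $2$. Since $e^\mu-1-\mu=a/b$, Cram\'er's local estimate gives $\Sigma=n_L!\,(a/b)^{n_f}\mu^{-n_L}e^{o(n)}$. By Stirling's formula and \eqref{eq:counts}, the second expression divided by the first is, up to $e^{o(n)}$,
\[
z^NM!\,W^{-M}e^{n_f-n_L}b^{-n_A-n_f}=z^NM!\,W^{-M}e^{aW}e^{o(n)} .
\]
Multiply this by $(n)_v(\frac{27c_*}{4n})^v$, with $v=n-M$. As $Az^2=4/27$, the product is $n!\,W^{-n}e^{aW+o(n)}$, which is $e^{o(n)}$ by \eqref{eq:theta}.
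\end{proof}

\begin{lem}\label{lem:cover}
Under $\nu$, whp $\cF$ extends by live blocks to a selection with distinct labels that misses $o(n)$ labels.
\end{lem}

\begin{proof}
Join a free label to a live tree once for each slot of the tree that carries it. This is a bipartite configuration model. The degree of a label is asymptotically Poisson with parameter $\mu$, conditioned to be at least $2$, so the mean forward degree at a label is $\mu/t$. At a tree it is $\E[S(S-1)]/\E S$, where $S$ is the number of slots of a live tree. The product is less than $1$ by Lemma \ref{lem:num}. Thus whp all but $o(n)$ free labels lie in acyclic components.

Root such a component at a label and work outwards. A label that is not yet used has at least two slots, so it has a slot in a child tree. In that tree take the least selection containing the slot, and in the other child trees take nothing. Each tree has just one parent label, so there are no conflicts, and every label of the component is used once.
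\end{proof}

\begin{lem}\label{lem:recover}
For every $\delta>0$ there is a set of slots $\cA(\cT)$, depending only on the forest, which is contained in the set of anchors of every pattern. For large $n$, with $\nu$-probability at least $0.9$, it misses at most $\delta n$ anchors.
\end{lem}

\begin{proof}
Given a set $\cA$ of slots, make the following definitions.
\begin{itemize}
\item A slot $s$ is \emph{forced} if its block, or a descendant of it, contains a slot of $\cA\setminus\{s\}$.
\item A slot is \emph{banned} if another slot with the same label is forced.
\item A slot $s$ is \emph{usable} if some selection contains $\cA\cup\{s\}$, and the least selection containing $s$ has no banned slot other than $s$.
\end{itemize}
Let $\cA'$ be the set of slots $s$ such that no other slot with the label of $s$ is usable. The map $\cA\mapsto\cA'$ is increasing.

Suppose $\cA$ is the set of anchors of a pattern. The forced slots are the hard slots of $\cF$, and the banned slots are the hard slots outside $\cF$. The usable slots are those of $\cF$, the live slots, and the hard slots described in (P2). So the label of an anchor has one usable slot, and every other label has at least two. Hence $\cA'=\cA$. It follows that the sets $\cA_0=\emptyset$, $\cA_{j+1}=\cA_j'$ consist of anchors of every pattern. It suffices to show that a random anchor lies outside $\cA_j$ with probability at most $0.9^j+o(1)$.

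Join a label to a root face once for each slot under that face carrying the label. Under $\nu$ the labels are assigned uniformly subject to their types, and the trees have finite expected size. So this graph converges locally to a multitype Galton--Watson tree, and we may compute in the limit. There, the events $s\in\cA_j$ for the anchors $s$ under a root face depend on disjoint branches, and are independent. Suppose that each fails with probability at most $\xi$. By monotonicity we may take it to be exactly $\xi$. The slots of $\cA_j$ then behave as the marks of Lemma \ref{lem:prune}, with $\tau=t+b\xi=\gamma\vartheta(1-\vartheta)^3$.

The labels with no forced slot are the free labels and the labels of loose slots of $\cF$. By Lemma \ref{lem:prune}(d) their total mass is
\[
\eta=Q+4xc_*\Big(\frac\vartheta\tau-\frac\theta t\Big)
=Q+\frac{4xc_*}{\gamma}\big((1-\vartheta)^{-3}-(1-\theta)^{-3}\big).
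\]
For $\xi=1$ this is $c_*(1-x)$.

Consider the blocks added in (iii). In a live face, those with only soft labels are absent. Those with exactly one hard slot are absent if the hard label is an anchor, and have their intensity multiplied by $1/t$ if it is not. A hard slot of $\cF$ is an anchor with probability $b$, independently of whether it is forced. On average, therefore, these blocks have their original intensity, also among labels with no forced slot. All other blocks have their original intensity.

Call a face \emph{accessible} if the blocks above it have no banned slot, and a new block placed in it would lie in a common selection with $\cA_j$. Let $R'$ be the expected number of accessible faces. By Lemma \ref{lem:prune}(c), the roots, $\cF$ and the live blocks supply $4x\,g(\tau/\gamma)n$ of them, including all live faces. The added blocks supply $R'\phi(\eta)-R\phi(Q)$. The expected number of usable slots outside $\cF$ that carry the label of a given anchor is $\frac{c_*}{n}(R'\sigma'(\eta)-R\sigma'(Q))$. Solving for $R'$ and using \eqref{eq:mu}, this equals
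\begin{equation}\label{eq:psi}
\psi(\xi)=4xc_*\big(g(\tau/\gamma)-g(t/\gamma)\phi(Q)\big)\frac{\sigma'(\eta)}{1-\phi(\eta)}-\mu .
\end{equation}
By Markov's inequality the anchor lies outside $\cA_{j+1}$ with probability at most $\psi(\xi)$.

The function $\vartheta\mapsto\gamma\vartheta(1-\vartheta)^3$ is increasing and concave on $[0,1/4]$. So $\vartheta$, and hence $\eta$, is an increasing convex function of $\xi$. The power series $g$ and $\sigma'/(1-\phi)$ have nonnegative coefficients. Thus $\psi+\mu$ is a product of positive increasing convex functions, and is convex. We have $\psi(0)=0$, and $\psi(1)<0.9$ by Lemma \ref{lem:num}. Therefore $\psi(\xi)\leq0.9\,\xi$, and the claim follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $\delta$ be small. Take the selection of Lemma \ref{lem:cover}, and discard its part in each tree where $\cF$ and the live blocks have $K$ or more slots in total. If $K$ is large, whp the result misses at most $\delta n$ labels.

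Let $\mathcal E$ be the event that this holds, that \eqref{eq:counts} holds, that $\cA(\cT)$ misses at most $\delta n$ anchors, and that $\cT$ has at most $Cn$ slots. For a suitable absolute constant $C$ we have $\nu(\mathcal E)\geq1/2$. A given forest has at most $\sum_{i\leq\delta n}\binom{Cn}{i}$ patterns in $\mathcal E$. By Lemma \ref{lem:density}, the random forest has such a pattern with probability at least $\exp(-I_*n-O(\delta\log\frac1\delta)n)$.

Now raise the masses to $c/n$. Each face receives, for each label, an independent Poisson number of one-slot blocks with mean $(c-c_*)/n$. The selection leaves an empty face in every tree. Insert the missing labels one at a time, each in a different tree. Each insertion succeeds with probability bounded away from zero, so all succeed with probability $e^{-O(\delta n)}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

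Throughout, $p=(c/n)^{1/3}$. For Item \ref{it:low} we may assume by monotonicity that $A<c<c_*$. Fix an ordered triangle, and consider the spanning bushes rooted at it. Call a block with vertices in $[n]$, together with the sequence of its ancestors, a \emph{node}. A spanning bush is a set of nodes, and each edge outside the root is a new edge of at most one of them.

Following McDiarmid \cite{McD}, replace the edges one at a time by independent copies, one for each node. This cannot decrease the probability that a spanning bush exists. Indeed, given everything else, either the edge is irrelevant, or the event that it is present is replaced by the event that one of several copies is present.

In the end a node with $k$ inner vertices is present independently with probability $p^{3k}\leq1-e^{-\lambda^k}$, where $\lambda=p^3/(1-p^3)$. So we may apply Proposition \ref{prop:upper} with $n-3$ labels of mass $\lambda$, and sum over the root. With $\kappa'=c/A$, the probability of a spanning triangulation is at most
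\[
\exp\big((\log\kappa'-1+a/\kappa')n+o(n)\big).
\]
The rate is increasing for $\kappa'>1$, and vanishes at $\kappa'=\kappa$ by \eqref{eq:theta}. This proves Item \ref{it:low}.

For Item \ref{it:up}, fix $c>c_*$. The first four steps prove the following.

\begin{prop}\label{prop:almost}
There are a constant $C$ and a function $m=\Theta(n/\log n)$ such that for every $\delta>0$ we can define on one probability space a graph $G_0\sim G(n,p)$, and a graph $T$ on $[n]$ with disjoint ordered triangles $D_1,D_1',\dots,D_m,D_m'$, as follows. The graph $T$ has maximum degree at most $C$. Together with its triangles, it is independent of $G_0$, and its law is invariant under permutations of $[n]$. Whp $T\cup G_0$ contains disjoint triangulations $T_1,\dots,T_m$ such that:
\begin{enumerate}
\item $T_i$ has at most $C\log n$ vertices and maximum degree at most $C$;
\item $D_i$ and $D_i'$ are faces of $T_i$, at distance at least $\log n$ in $T_i$;
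\item the $T_i$ together miss at most $\delta n$ vertices, and use at most $\delta n$ edges of $T$.
\end{enumerate}
\end{prop}

Choose $\delta_0$ small, then $K$ as in Proposition \ref{prop:lower}, and then $L>\max(K,2)$ so large that
\begin{equation}\label{eq:rho}
\rho:=x\log\frac{4c\,s_L^{1/L}}{27c_*}-\delta_0-\frac xL\log(400L)>0 .
\end{equation}
These constants do not depend on $\delta$. Let $\delta_1$ be small in terms of $\delta$ and $L$, and put $\beta=(I_*+\delta_0+1)/\delta_1$ and $\delta_2=\rho\delta_1/5$.

\subsection{Step one: Cores and menus}
A block with $L$ inner vertices has an inner face disjoint from its root, since the neighbours of the root form a cycle. Fix one such face for each shape, and call it the \emph{exit}. We call these blocks \emph{gadgets}. A \emph{segment} is a sequence of $h=\lceil\log n\rceil$ gadgets, each inserted in the exit of the previous one.

Let $m=\lfloor xn/(hL)\rfloor$, and fix disjoint ordered triangles $D_i,D_i'$ in $[n]$ for $i\leq m$. Let $D$ be their union and let $G=D\cup G(n,p)$. A \emph{core} $S$ consists of $m$ disjoint segments in $[n]$, of which the $i$th has root $D_i$ and last exit $D_i'$. It has $v=m(hL+3)=xn+o(n)$ vertices. Let $V_S$ be the set of the other $M=n-v$ vertices. By the \emph{faces} of $S$ we mean the $N=2Lhm$ inner faces of its gadgets other than the exits. A core has $3(v-6m)+6m$ edges outside $D$, so the expected number of cores in $G$ is
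\begin{equation}\label{eq:E0}
E_0=(n)_v\,(s_L^{1/L}p^3)^v\,n^{-2m}e^{o(n)}=e^{O(n)} .
\end{equation}

The \emph{menu} $\cM_f$ of a triangle $f$ in $G$ is the family of inner vertex sets of the bushes in $G$ that are rooted at $f$ and have at most $K$ inner vertices. A \emph{tree menu} $\hM_f$ is the family of label sets of the selections with distinct labels and at most $K$ slots, in a random tree with label set $[n]$ and masses $c/n$.

For a family $\cM$ of menus and $V\subseteq[n]$, choose disjoint subsets of $V$, one from each menu, so as to leave as few vertices of $V$ uncovered as possible. Let $\dfc(\cM,V)$ be this number, and put $w(\cM,V)=e^{-\beta\dfc(\cM,V)}$. Changing one menu, or forbidding the use of one vertex, changes $\dfc$ by at most $K$. Define $I$ by
\[
e^{-In}=\E\,w(\hM,V),
\]
for $N$ independent tree menus and $|V|=M$. By Proposition \ref{prop:lower}, $0\leq I\leq I_*+\delta_0$.

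The next lemma, proved in the appendix, compares the two kinds of menus at an exponential scale.

\begin{lem}\label{lem:couple}
Let $\Gamma$ be a graph on $[n]$ of bounded degree, let $\mathfrak F$ be a set of its triangles, and let $G=\Gamma\cup G(n,p)$. We can couple $G$ with independent tree menus $(\hM_f)_{f\in\mathfrak F}$ so that the following holds outside an event of negligible probability. There is a set $X$ of $o(n)$ vertices such that, for all but $o(n)$ triangles $f\in\mathfrak F$, the menus $\cM_f$ and $\hM_f$ have the same members disjoint from $X$, apart from members of $\cM_f$ given by bushes whose first block is full with respect to $\Gamma$. The bounds are uniform in $\Gamma$ and $\mathfrak F$.
\end{lem}

Let $w_S=w(\cM,V_S)$, where $\cM$ consists of the menus of the faces of $S$, and put
\[
Z=\sum_{S\subseteq G}w_S .
\]
A core contains no block with at most $K$ inner vertices. So Lemma \ref{lem:couple}, with $\Gamma=S$, gives $\E Z=E_0e^{-In+o(n)}$.

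The \emph{planted measure} gives a pair $(S,G)$ with $S\subseteq G$ the probability $\Pr(G)w_S/\E Z$. Let $S'$ be a second core, drawn from the conditional law of $S$ given $G$. Our aim is to show that $S$ and $S'$ have little in common.

\subsection{Step two: Truncation}
Let $J$ be a set of gadgets of $S$, and let $\alpha=|J|/(hm)$. These gadgets contain $\alpha N$ faces of $S$. Let $U_J$ be the set of vertices outside $D$ and the gadgets of $J$. For a family $\cM'$ of $\alpha N$ menus define
\[
Y_J(\cM')=e^{In}\,\E\,w(\cM'\cup\hM,V'),
\]
where $\hM$ consists of $(1-\alpha)N$ independent tree menus, and $V'$ is a uniform $M$-subset of $U_J$. Thus $Y_J$ measures how much the menus $\cM'$ help a second core that shares $J$. It is symmetric in the menus, and its mean over independent tree menus is $1$. Changing one menu or forbidding one vertex changes $\log Y_J$ by at most $\beta K$.

We say that $(S,G)$ is \emph{regular} if $\log Y_J(\cM_J)\leq(\alpha I+2\delta_2)n$ for every $J$ that has $\alpha\geq\delta_1$ and consists of at most $2n_0$ runs of consecutive gadgets. Here $\cM_J$ denotes the menus of the faces in $J$.

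\begin{lem}\label{lem:regular}
Under the planted measure, $(S,G)$ is regular whp.
\end{lem}

\begin{proof}
There are $e^{o(n)}$ relevant sets $J$. By Lemma \ref{lem:couple}, it is enough to show for each $J$, and $N$ independent tree menus $\hM$, that
\begin{equation}\label{eq:trunc}
\E\Big[w(\hM,V_S)\,\one\{\log Y_J(\hM_J)>(\alpha I+\delta_2)n\}\Big]\leq e^{-In-\Omega(n)} .
\end{equation}
By symmetry we may replace $\hM_J$ by $\hM_P$, where $P$ is a uniform set of $\alpha N$ faces. Let $\Psi=\E_P\log Y_J(\hM_P)$. Each face lies in $P$ with probability $\alpha$, so Finner's generalized H\"older inequality \cite{Finner} gives $\E e^{\Psi/\alpha}\leq1$. Hence
\[
\Pr\big(\Psi>(\alpha I+\delta_2/2)n\big)\leq e^{-In-\delta_2n/2}.
\]
As $w\leq1$, this event contributes little enough to \eqref{eq:trunc}. For fixed menus outside this event, Azuma's inequality for the random set $P$ shows that the indicator has mean $e^{-\Omega(n)}$.
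\end{proof}

\subsection{Step three: Counting pairs of cores}
A gadget of $S'$ is \emph{shared} if it is a subgraph of $S$, in which case it is also a gadget of $S$. It is \emph{far} if no two of its vertices are close in $S$, and \emph{exceptional} if it is neither shared nor far. The gadgets of $S$ are classified in the same way with respect to $S'$. The pair is \emph{tame} if each core has at most $n_0$ exceptional gadgets.

A shared gadget is never adjacent to a far one. So in a tame pair the set $J$ of shared gadgets has at most $n_0+m\leq2n_0$ runs in either core. In particular $v':=|U_J|-M$ equals $(1-\alpha)v+o(n)$.

\begin{lem}\label{lem:pairs}
Fix $S$, and give each core $S'$ the weight $p^{|E(S')\setminus E(S)|}$.
\begin{enumerate}
\item The cores $S'$ with more than $n_0$ exceptional gadgets have negligible total weight.
\item Fix $J$ and an $M$-subset $V'$ of $U_J$. The cores $S'$ that form a tame pair with $S$, share exactly $J$, and have $V_{S'}=V'$, have total weight at most
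\[
v'!\,(s_L^{1/L}p^3)^{v'}\,n^{-2m}\,(400L)^{|J|}e^{o(n)} .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Build each segment of $S'$ from its root, ignoring the constraint on its last exit. With respect to $S$, each gadget is generic, costly or full. A run of full gadgets begins a segment or follows a costly gadget, and all its members except perhaps the first are shared. A generic gadget is far unless it begins a segment or follows a non-generic one. So if $i$ gadgets are costly, at most $4(i+m)$ are exceptional. The cores in question thus have $i\geq n_0/5$. By Lemma \ref{lem:weight}(a) their total weight is $e^{O(n)}n^{-n_0/15}$.

(b) There are $e^{o(n)}$ ways to say which gadgets of $S'$ are shared, far and exceptional. In a segment that has a far gadget, call the first one the \emph{break}. Build the segment forwards from $D_i$ up to the break, then backwards from $D_i'$ down to the break, and then add the break. Build the other segments forwards.

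Each gadget other than a break is attached to a known triangle. An exceptional gadget contributes $O(1)$ by Lemma \ref{lem:weight}(a). A shared gadget contributes at most $12(2L+2)\leq48L$, since the triangle lies in at most two gadgets of $S$, and a gadget is determined by its graph and its ordered root. A far gadget contributes $s_Lp^{3L}$ times the choice of $L$ vertices. A break contributes $s_Lp^{3(L-3)}p^6$ times the choice of $L-3$ vertices.

The vertices chosen for far gadgets are distinct members of $U_J\setminus V'$, and there are $v'-o(n)$ of them. Each comes with a factor $p^3=c/n$. So, apart from the factors $p^6$, the far gadgets contribute at most $v'!\,(s_L^{1/L}p^3)^{v'}e^{o(n)}$. At most $(|J|+n_0)/h$ segments have no break, so the factors $p^6$ contribute at most $n^{-2m}e^{2|J|+o(n)}$. Finally, $48e^2<400$.
\end{proof}

\subsection{Step four: The second moment}

\begin{lem}\label{lem:overlap}
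Under the planted measure, whp $S$ and $S'$ share at most $\delta_1hm$ gadgets.
\end{lem}

\begin{proof}
The planted probability of $Z<e^{-\delta_2n}\E Z$ is at most $e^{-\delta_2n}$. By Lemma \ref{lem:regular}, it therefore suffices to show that
\begin{equation}\label{eq:second}
\frac{e^{\delta_2n}}{(\E Z)^2}\sum_{S,S'}\Pr(S\cup S'\subseteq G)\;
\E\big[w_Sw_{S'}\one\{(S,G)\text{ is regular}\}\;\big|\;S\cup S'\subseteq G\big]=o(1),
\end{equation}
where the sum is over pairs with $\alpha\geq\delta_1$. The pairs that are not tame contribute a negligible amount, by Lemma \ref{lem:pairs}(a) and symmetry.

For a tame pair apply Lemma \ref{lem:couple} to $\Gamma=S\cup S'$ and the faces of both cores. We check that full first blocks affect $w_S$, $w_{S'}$ and $Y_J$ through only $o(n)$ faces. A full block in a face of $S$, with inner vertices in $V_S$, has all its new edges in $S'$. So the face lies in a gadget that is not far. The same holds with $S$ and $S'$ exchanged. There are $O(n_0)$ exceptional gadgets. For all but $O(n_0)$ shared gadgets, the ball of radius $K+1$ in $\Gamma$ about the gadget is contained in $S$, and so contains no block with at most $K$ inner vertices.

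Also, the faces common to $S$ and $S'$ are the faces in $J$, up to $O(n_0)$ changes. Hence, up to a negligible term, the conditional expectation in \eqref{eq:second} is at most
\[
e^{o(n)}\,\E\Big[w(\hM,V_S)\,\one\{\log Y_J(\hM_J)\leq(\alpha I+3\delta_2)n\}\;w(\hM_J\cup\hM',V_{S'})\Big].
\]
Here $\hM$ and $\hM'$ are independent families of $N$ and $(1-\alpha)N$ tree menus. This bound depends on $S'$ only through $J$ and $V_{S'}$. By the definition of $Y_J$, its average over the $\binom{M+v'}{M}$ choices of $V_{S'}$ is at most $\exp(-2In+(\alpha I+3\delta_2)n+o(n))$.

Now use Lemma \ref{lem:pairs}(b), equation \eqref{eq:E0}, and the identity $(n)_v=(n)_{v-v'}\binom{M+v'}{M}v'!$. There are $e^{o(n)}$ choices of $J$, so the left side of \eqref{eq:second} is at most
\[
e^{4\delta_2n+o(n)}\max_{J}\frac{(400L)^{|J|}\,e^{\alpha In}}{(n)_{v-v'}\,(s_L^{1/L}p^3)^{v-v'}} .
\]
We have $(n)_j\geq((n)_v)^{j/v}$ for $j\leq v$, and $v-v'=\alpha v+o(n)$. By the definition of $I_*$, the bound $I\leq I_*+\delta_0$ and \eqref{eq:rho}, the fraction is at most $e^{-\rho\alpha n+o(n)}$. As $\rho\alpha\geq5\delta_2$, this proves \eqref{eq:second}.
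\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:almost}]
For each core, list the ways of adding disjoint bushes with at most $K$ inner vertices to its faces, in order of the number of uncovered vertices. Let $T$ be $S$ together with the first such system that lies in $G$. Define $T'$ from $S'$ in the same way, and let $T_1,\dots,T_m$ be the triangulations formed by the segments of $S'$ and their bushes. Items (a) and (b) are clear.

Given $S$ and $T$, the weight $w_S$ is fixed. So $G$ is distributed as $T\cup G(n,p)$ conditioned on a decreasing event, namely that no earlier system is present. By the Harris inequality and Strassen's theorem, we may couple so that $G\subseteq T\cup G_0$, where $G_0\sim G(n,p)$ is independent of $(S,T)$.

The pair $(S',G)$ has the planted law. So $T'$ misses more than $\delta_1n$ vertices with probability at most $e^{-\beta\delta_1n+In+o(n)}=o(1)$.

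We next bound the number of common edges. Classify the blocks of $T'$ with respect to $T$. There are $e^{O(n)}$ choices for the tree of blocks of $T'$ and their sizes. By Lemma \ref{lem:weight}(a), the expected number of possible $T'\subseteq T\cup G_0$ with $n_0$ or more costly blocks is $e^{O(n)}n^{-n_0/3}$. So whp fewer than $n_0$ blocks are costly.

A block with a new edge in $T$ is costly or full. By Lemma \ref{lem:weight}(c), a full block in a bush has a costly block or a full gadget at most $K$ generations above it. A full gadget that does not follow a costly one has its root in $T$, so it lies in $T$ and is shared. By Lemma \ref{lem:overlap}, whp $T'$ has $O(n_0+\delta_1n)$ edges in $T$. The implied constant depends only on $L$, which gives (c).

Finally, apply an independent uniform permutation of $[n]$ to all these objects.
\end{proof}

\subsection{Last step: Connecting the segments}
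Fix $\varepsilon'\in(0,1)$, let $q=\varepsilon'n^{-1/3}$, and let $G_1,G_2\sim G(n,q)$ be independent of everything else. We show that whp $G_0\cup G_1\cup G_2$ contains a spanning triangulation. Since $c>c_*$ and $\varepsilon'$ are arbitrary, this proves Item \ref{it:up}.

Let $\eta>0$ be small, and apply Proposition \ref{prop:almost} with $\delta$ much smaller than $\eta^2$. Below, $C$ denotes constants independent of $\eta$ and $\delta$, and $C_\eta$ denotes constants bounded by $(C/\eta)^C$.

Fix a digraph on $[m]$ with degrees at most $C_\eta$, which has an arc from any set of at least $\eta m$ vertices to any disjoint such set. A union of $\lceil2/\eta^2\rceil$ random permutations has this property. Every vertex subset spans a directed path missing at most $2\eta m$ of its vertices. To see this, as in \cite{BKS}, stop a depth first search when the finished and unvisited sets have equal size.

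At most $\eta m$ of the $T_i$ have more than $\eta\log n$ edges in $T$. Among the other indices choose a path with at least $(1-3\eta)m$ vertices. Let $U$ be the set of vertices outside the triangulations on this path, so that $|U|\leq C\eta n$. Let $\ell=\lceil C\eta\log n\rceil$, with $C$ so large that $|U|\leq(\ell-1)m/2$. Shorten the path until the ratio of $|U|$ to the number of arcs first reaches $\ell-1$. Each removal adds between $\log n$ and $C\log n$ vertices to $U$. So for small $\eta$ at least $m/2$ arcs remain, the ratio is at most $\ell$, and $|U|\geq\eta n/C$.

Assign $\ell-1$ or $\ell$ positions to each arc, $|U|$ in all, and fill them with the vertices of $U$ uniformly at random. The \emph{connector} of the arc $ij$ is the cube of the path that runs through $D_i'$, these positions, and $D_j$. It is a triangulation with faces $D_i'$ and $D_j$. Gluing along these faces, the connectors and the $T_i$ on the path form a spanning triangulation.

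Let $R$ consist of the connectors and of the edges of $T$ used by these $T_i$. Then $G_0\cup R$ contains a spanning triangulation. The graph $R$ is planar and has maximum degree at most $C$. Its components have at most $C\eta\log n$ vertices, because $\eta\log n$ edges cannot join $D_i$ to $D_i'$ in $T_i$.

Whp $G_0$ is such that the construction succeeds with conditional probability at least $1/2$. Fix such a $G_0$, and condition on success.

\begin{lem}\label{lem:spread}
If $\eta$ is small and $F$ is a subset of a possible value of $R$, then
\[
\sum_{\emptyset\neq B\subseteq F}(2/q)^{|B|}\Pr(B\subseteq R)\leq2\big(e^{|F|n^{-0.6}}-1\big).
\]
\end{lem}

\begin{proof}
Condition on the isomorphism type of $T$ with its triangles. Form an unlabelled template by attaching connectors of both lengths for every arc of the digraph. It has at most $C_\eta n$ vertices, and degrees at most $C_\eta$. Suppose $B$ spans $j$ vertices and has $i$ components. Then it has at most $n^iC_\eta^{\,j}$ embeddings in the template.

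If $B\subseteq R$, one of these embeddings agrees with the labelling of $T$ and the filling of the connectors. Before conditioning on success, the labelling of $T$ is uniform. So $j_1$ given vertices of $T$ receive given labels with probability at most $(e/n)^{j_1}$. After that, $j_2$ given positions receive given vertices with probability at most $(e/|U|)^{j_2}$. Therefore
\[
\Pr(B\subseteq R)\leq2n^i(C_\eta/n)^j .
\]

A planar component on $j\geq2$ vertices has at most $3j-5$ edges, so it contributes a factor of at most $n^{-2/3}C_\eta^{\,j}$ to the summand. At most $C^j$ connected subgraphs of $F$ on $j$ vertices contain a given edge, and $j\leq C\eta\log n$. Since $\eta\log C_\eta\to0$ as $\eta\to0$, the connected subgraphs contribute at most $|F|n^{-0.6}$ in total. Summing over sets of components gives the lemma.
\end{proof}

Let $\tilde R$ be an independent copy of $R$, and for a graph $H$ put $Z_1(H)=\E[q^{-|\tilde R|}\one\{\tilde R\subseteq H\}]$. This is the density of the law of $G_1\cup R$ with respect to $G(n,q)$. So whp $Z_1(G_1\cup R)\geq1/n$. By Lemma \ref{lem:spread}, the expected contribution to $Z_1(G_1\cup R)$ of those $\tilde R$ with $|R\cap\tilde R|\geq n^{0.45}$ is at most
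\[
2^{-n^{0.45}}\,\E\,(2/q)^{|R\cap\tilde R|}\leq2^{-n^{0.45}}\cdot2e^{3n^{0.4}}=o(1/n).
\]
Hence whp some possible value $\tilde R\subseteq G_1\cup R$ has $|R\cap\tilde R|<n^{0.45}$. The set $F=\tilde R\setminus G_1$ is then a subset of $R$ of size less than $n^{0.45}$, and $G_0\cup G_1\cup F$ contains a spanning triangulation.

Whp $G_1$ is such that this happens with probability at least $1/2$ over $R$. Fix such a $G_1$, and condition on this event. Then $\Pr(B\subseteq F)\leq2\Pr(B\subseteq R)$ for every $B$. The random variable $Z_2=\E_F[q^{-|F|}\one\{F\subseteq G_2\}]$ has mean $1$. With $\tilde F$ an independent copy of $F$, Lemma \ref{lem:spread} gives
\[
\E Z_2^2=\E\,q^{-|F\cap\tilde F|}\leq1+4\big(e^{n^{-0.15}}-1\big)=1+o(1).
\]
By Chebyshev's inequality, whp $G_2$ contains a possible value of $F$. The theorem follows. \qed

\appendix
\section{Proofs of Technical Claims}

\begin{lem}\label{lem:num}
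Equation \eqref{eq:theta} has a unique solution in $(0.066,0.0661)$. Moreover:
\begin{enumerate}
\item $0.3053<c_*<0.3059$, $\ 0.538<x<0.542$, and $c_*(1-x)<0.142<4/27$.
\item The function $\psi$ of \eqref{eq:psi} satisfies $\psi(1)<0.9$.
\item The number $S$ of slots of a random tree of total mass $Q$ satisfies $\frac\mu t\cdot\frac{\E[S(S-1)]}{\E S}<0.9$.
\end{enumerate}
\end{lem}

\begin{proof}
To five decimal places we have
\[
\begin{array}{c|cccccc}
\theta&t&\mu&a&\kappa&A&\kappa(1-\log\kappa)\\\hline
0.0660&0.50987&0.71309&0.16037&2.55120&0.11970&0.16184\\
0.0661&0.51048&0.71433&0.16080&2.55448&0.11972&0.15876
\end{array}
\]
The functions $t,\mu,a,A$ are increasing on this interval. So is $\kappa=a+\frac\gamma2\mu(1-\theta)^3(1-2\theta)$, because $(\log\mu)'\geq(\log t)'>11$, while $(1-\theta)^3(1-2\theta)$ has logarithmic derivative greater than $-6$. Hence $\kappa(1-\log\kappa)-a$ is decreasing and changes sign. Item (a) follows from the table.

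For (b), at $\xi=1$ we have $g(\tau/\gamma)=32/27$ and $\eta=c_*(1-x)<0.142<u(0.205)$. By \eqref{eq:param}, the value of $\sigma'/(1-\phi)$ at $u(\vartheta)$ is $(\frac{1-\vartheta}{1-2\vartheta})^3$, which is less than $2.447$ at $\vartheta=0.205$. Also $4xc_*<0.664$ and $g(t/\gamma)\phi(Q)>0.1973$. So
\[
\psi(1)<0.664\cdot0.988\cdot2.447-0.713<0.9 .
\]

For (c), the generating function $P(y)=\E y^S$ satisfies $\log P=\sum_ks_kQ^k(y^kP^{2k+1}-1)$. Differentiating at $y=1$ and using \eqref{eq:param} gives $\bar s:=\E S=\theta/(1-2\theta)$, and
\[
\frac{\E[S(S-1)]}{\E S}=\frac{\bar s}{(1-\theta)^3}+\chi+(4\chi+6)(\bar s+\bar s^2),\qquad
\chi=\frac{Q\sigma''(Q)}{\sigma'(Q)}=\frac{6\theta^2}{1-4\theta}.
\]
Here $\bar s<0.0762$ and $\chi<0.0357$, so this is less than $0.635$. Finally, $\mu/t<1.402$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:couple}]
We adapt Riordan's coupling \cite{Rio2}. Let $H$ consist of $\Gamma$ and the blocks found so far. A vertex is \emph{saturated} if its degree in $H$ is at least $\frac12\log n$.

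Treat the triangles $f\in\mathfrak F$ in turn, starting by exploring $f$ itself. To explore a face, go through the blocks rooted at it which, together with their ancestors, have at most $K$ inner vertices. If such a block is generic with respect to the current $H$ and has no saturated inner vertex, test whether it lies in $G$. If it does, add it to $H$, and explore its inner faces later. Abandon $f$ once more than $\sqrt{\log n}$ blocks have been found under it. Then $H$ always has maximum degree at most $\log n$, and there are $o(n)$ saturated vertices. No triangle is explored twice, since each inner face of a found block contains a new edge.

We first note the following property.
\begin{itemize}
\item[($*$)] Suppose a generic block $B$ is added to $H$. If a copy $B'$ of a block with at most $K$ inner vertices lies in $H\cup B$ and contains a new edge of $B$, then $B'$ and $B$ are the same graph.
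\end{itemize}
Indeed, suppose an inner vertex $y$ of $B$ met both an edge of $H$ and an edge of $B$ in $B'$. As $B'-y$ is connected, $y$ would be close in $H$ to another vertex of $B$, which is impossible. So if $B'$ had a vertex outside $B$, the root of $B$ would separate $B'$. But $B'$ is $K_4$ or $4$-connected. Hence $B'\subseteq B$, and so $B'=B$.

Consider a test of a block $B$ with $k$ inner vertices. Given the past, $G$ is distributed as $H\cup G(n,p)$ conditioned on not containing any block $B_i$ that failed an earlier test. By the Harris inequality, the test succeeds with probability at most $p^{3k}$. Condition first only on the failures of those $B_i$ that have no new edge in common with $B$. A union bound and the Harris inequality then give the lower bound
\[
p^{3k}\Big(1-\sum_ip^{|E(B_i)\setminus E(H\cup B)|}\Big),
\]
where the sum is over the remaining $B_i$. None of them lies in $H\cup B$. Otherwise it would be the same graph as $B$ by ($*$), and it would have the same root, since the root is the only triangle of $B$ in $H$. So they are costly with respect to $H\cup B$, and the sum is $o(1)$ by Lemma \ref{lem:weight}(b).

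Thus each test succeeds with probability $(1-o(1))p^{3k}$. In the random tree, the blocks that we do not test have total intensity $o(1)$ in each face. The part of the random tree that determines a menu has bounded expected size. So, whatever the past, we can couple the blocks found under $f$ with this part of a fresh random tree, in such a way that they agree and $f$ is not abandoned, with probability $1-o(1)$. Since $|\mathfrak F|=O(n)$, outside a negligible event the coupling fails for only $o(n)$ triangles.

It remains to consider the bushes of $G$ that the exploration missed. Let $H$ be the final graph. Given the exploration, $G$ is stochastically dominated by $H\cup G(n,p)$. Call a bush \emph{bad} if it is rooted in $\mathfrak F$, has at most $K$ inner vertices, and contains a block that is costly with respect to $H$. By Lemma \ref{lem:weight}(a), the expected number of bad bushes in $H\cup G(n,p)$ is at most $n^{0.7}$. So the probability that $G$ has $n_0$ bad bushes with disjoint sets of new edges is at most $n^{0.7n_0}/n_0!$, which is negligible. Take a maximal such family, and let $X$ consist of its vertices and the saturated vertices. Every bad bush in $G$ has an inner vertex in $X$.

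Now take a bush in $G$ with at most $K$ inner vertices, none in $X$, rooted at a triangle $f$ where the coupling succeeded. Suppose it has a block $B$ that was not found under $f$, and choose $B$ so that all its ancestors were found. Then $B$ was not tested, so it is not generic with respect to $H$. It is not costly, so it is full. Its root is in $H$, so $B\subseteq H$.

By ($*$), either $B\subseteq\Gamma$, or $B$ is the same graph as a found block $B'$. In the second case the root of $B$ is a face of $B'$. It is not the root of $B'$, since $B$ was not found. If it is an inner face, then $B'$ is the parent of $B$, and the bush repeats a vertex. So $B\subseteq\Gamma$. Its root is then a triangle of $\Gamma$, and so $B$ is the first block of the bush and is full with respect to $\Gamma$.
\end{proof}

\end{document}
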